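# Finite-dimensional approximation of orthoscalar representations of quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthoscalar representations of a quiver without oriented cycles, or of a primitive poset, are the representations of a C\*-algebra. The finite-dimensional ones are described by stability. We show that they determine the others. If the stable dimension vectors of a rational weight fill an open cone in the hyperplane given by the trace identity, then every orthoscalar representation in Hilbert space is a limit of finite-dimensional ones of the same weight, and the C\*-algebra has the local lifting property. For every connected wild quiver this applies to the rational weights in an explicit open cone. For a larger set of real weights we compute the K-theory. In particular, a non-zero universal C\*-algebra of $n$ projections with sum $\alpha$ is residually finite-dimensional if and only if $\alpha$ is rational.

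## Introduction

Let $\mathcal N$ be a finite poset and let $\chi=(\chi_0;(\chi_q)_{q\in\mathcal N})$ be a positive weight. An *orthoscalar representation* of $\mathcal N$ is a family of orthogonal projections on a Hilbert space such that
$$p_q\le p_{q'}\quad(q\prec q'),\qquad \sum_{q\in\mathcal N}\chi_qp_q=\chi_0 .$$
We write $C^*(\mathcal N,\chi)$ for the universal C\*-algebra of these relations. The most studied case is the algebra $\mathcal P_{n,\alpha}$ of $n$ projections with sum $\alpha$, see [KRS, Sh]. If $\mathcal N$ is primitive, i.e. a disjoint union of chains, the relations are a special case of King's moment map equation for a quiver $Q$ and a weight $\theta$. That equation defines a C\*-algebra $A(Q,\theta)$, which is also considered in [HKKP].

The finite-dimensional representations of these algebras are well understood. By King's theorem [Ki] they correspond to polystable representations of $Q$. Weist and Yusenko [WY] used this to construct families with arbitrarily many parameters for all wild posets. In the wild case there are also infinite-dimensional irreducible representations [Os], to which invariant theory does not apply. What is known about them is mostly negative: $\mathcal P_{n,\alpha}$ is in general not of type I [KRS], and often not even exact [Sh]. It is therefore natural to ask how much of the Hilbert space theory is visible in finite dimensions. For the analogous question on groups see [LS, FW].

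We call a rational weight $\theta$ *abundant* if all integral vectors in some non-empty open cone of positive vectors in $\theta^\perp$ are dimension vectors of stable representations. Our main result, Theorem 14, says that **$A(Q,\theta)$ is residually finite-dimensional and has the local lifting property for every abundant weight**. Thus every orthoscalar representation is a limit of finite-dimensional ones of exactly the same weight. In particular, a polynomial inequality which holds for the unitarized stable representations holds in every Hilbert space.

The second result, Theorem 15, concerns a larger closed set of real weights, defined by the imaginary Schur roots. For these weights, **$K_0(A(Q,\theta))$ is freely generated by the vertex projections, $K_1(A(Q,\theta))=0$, and $A(Q,\theta)$ is MF**. For $\mathcal P_{n,\alpha}$ the two theorems decide residual finite-dimensionality for all $n$ and $\alpha$, and they give the K-theory on the whole continuous part of the parameter set (Corollary 16). The closest earlier statement known to me is Hadwin's observation, reported in [Sh], that $K_0(\mathcal P_{n,\alpha})$ contains $\mathbb Z^n$ as a direct summand.

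Compressing a Hilbert space representation to a finite-dimensional subspace produces an error in the equation which is in general not small. We remove it by gluing further representations along extension classes. In Section 2 the error is made arbitrarily small by formulas which work for all representations at once and only add direct summands to solutions. The only obstructions are traces, and the Euler form excludes them. In Section 3 a small error is removed by gluing with an expander.

Section 4 gives examples of abundant weights. They include an explicit open cone for every wild primitive poset, and the weights $\chi(\gamma)$ of [WY] for $\gamma$ in the interior of the fundamental region. The main theorems are proved in Section 5. Non-primitive posets are not treated, and residual finite-dimensionality for arbitrary rational weights remains open.

## 1. Preliminaries

### 1.1. Representations of quivers and stability

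Let $Q$ be a finite quiver without oriented cycles, with arrows $a:ta\to ha$. The base field is $\mathbb C$, and vertices are identified with the unit vectors of $\mathbb R^{Q_0}$. We put
$$\langle d,d'\rangle=\sum_i d_id'_i-\sum_a d_{ta}d'_{ha},\qquad (d,d')=\langle d,d'\rangle+\langle d',d\rangle .$$
Define $b^-$ by $\langle b^-,-\rangle=-\langle-,b\rangle$. The map $b\mapsto b^-$ is a Coxeter transformation, so it preserves the Euler form and the set of positive imaginary roots.

A *weight* is a linear form $\theta(d)=\sum\theta_id_i$, and $\theta^\perp$ is its kernel. A non-zero finite-dimensional representation $X$ is *semistable* (resp. *stable*) if $\theta(X)=0$ and $\theta(U)\le0$ (resp. $<0$) for all subrepresentations $0\ne U\ne X$. A dimension vector is (semi)stable if its general representation is. We write $t\hookrightarrow s$ if a general representation of dimension $s$ has a subrepresentation of dimension $t$. The general value of $\dim\operatorname{Ext}$ is denoted by $\operatorname{ext}$.

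We use the following results of Schofield [Sch] and Kac [Ka].

* **(S1)** $t\hookrightarrow s$ if and only if $\operatorname{ext}(t,s-t)=0$. In this case $\langle t,s-t\rangle\ge0$.
* **(S2)** $\operatorname{ext}(s,b)=\max_{t\hookrightarrow s}(-\langle t,b\rangle)=\max_{t\hookrightarrow b}(-\langle s,b-t\rangle)$. Hence, for $\langle s,b\rangle=0$, the following are equivalent: $\operatorname{ext}(s,b)=0$; $s$ is semistable for $-\langle-,b\rangle$; $b$ is semistable for $\langle s,-\rangle$.
* **(S3)** $b$ is a Schur root if and only if it is stable for $\theta_b:=\langle b,-\rangle-\langle-,b\rangle=\langle b+b^-,-\rangle$.
* **(S4)** The dimension vectors of the indecomposable summands of a general representation are Schur roots. If $s$ and $2s$ are Schur roots, then $\langle s,s\rangle<0$.

### 1.2. C\*-algebras associated to quivers and posets

A Hilbert space representation $x$ consists of $H=\bigoplus H_i$ and bounded operators $x_a:H_{ta}\to H_{ha}$. Let $e_i$ be the projection onto $H_i$. An operator is *graded* if it commutes with all $e_i$. Put $\|x\|=\max_a\|x_a\|$ and
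$$\mu(x)=\sum_a(x_a^*x_a-x_ax_a^*),\qquad \varepsilon(x)=\mu(x)-\sum_i\theta_ie_i .$$
We call $\varepsilon(x)$ the *defect*, and we call $x$ a *solution* if $\varepsilon(x)=0$.

For rational $\theta$, King's theorem [Ki] identifies unitary equivalence classes of finite-dimensional solutions with isomorphism classes of direct sums of stable representations. Irreducible solutions correspond to stable representations. Those of a stable dimension $s$ form a variety of dimension $1-\langle s,s\rangle$.

We have $\sum_{ta=i}x_a^*x_a\le\|\mu(x)\|+\sum_{ha=i}\|x_a\|^2$. By induction from the sources, a bound on the defect gives a bound on $\|x\|$. Hence for $r\ge0$ there is a universal C\*-algebra $A_r$ generated by $e_i,x_a$ as above subject to $\|\varepsilon(x)\|\le r$. It is the inductive limit of the $A_{r'}$ for $r'\downarrow r$. We put $A=A(Q,\theta)=A_0$.

**Lemma 1.** *Let $\mathcal N$ be primitive, and let $Q$ be its Hasse quiver with an added largest vertex $0$, oriented towards $0$. Put $\theta_q=\chi_q$ and $\theta_0=-\chi_0$. Then $C^*(\mathcal N,\chi)$ is the full corner $e_0A(Q,\theta)e_0$, and $p_q$ is equivalent to $e_q$.*

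*Proof.* On a chain $1\to\dots\to m\to0$ with arrows $x_1,\dots,x_m$ the relations are $x_j^*x_j=\chi_je_j+x_{j-1}x_{j-1}^*$, where $x_0=0$. So $x_j=v_j|x_j|$ with $v_j\in A$ and $v_j^*v_j=e_j$. Put $w_j=v_m\cdots v_j$, $w_{m+1}=e_0$ and $p_j=w_jw_j^*$. Then $p_1\le\dots\le p_m$, and induction gives
$$w_{j+1}x_jw_j^*=\Big(\sum_{l\le j}\chi_lp_l\Big)^{1/2}.$$
Thus the $p_q$ generate $e_0Ae_0$, and the relation at $0$ reads $\sum\chi_qp_q=\chi_0e_0$. Conversely, the same formula turns every orthoscalar family on $H_0$ into a solution with $H_q=p_qH_0$. ∎

A C\*-algebra is *residually finite-dimensional* (RFD) if its finite-dimensional representations separate points. A separable C\*-algebra is *MF* if it embeds into some $\prod M_{n_k}/\bigoplus M_{n_k}$. By Kirchberg's theorem [Kir], the *local lifting property* (LLP) of $B$ is equivalent to $B\otimes_{\max}B(\ell^2)=B\otimes_{\min}B(\ell^2)$. All three properties pass to matrix algebras and corners. See [BO] for background.

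**Lemma 2.** *Let $F$ be the universal C\*-algebra of representations with $\|x\|\le R$. Then $F$ is RFD and has the LLP. Moreover $K_1(F)=0$, and $K_0(F)$ is generated by the $[e_i]$.*

*Proof.* Every representation is the \*-strong limit of its compressions to finite-dimensional graded subspaces, so $F$ is RFD. The homotopy $x\mapsto tx$ contracts $F$ to $\mathbb C^{Q_0}$. Finally, $x_a\mapsto Re_{ha}y_ae_{ta}$ makes $F$ a retract of the unital full free product of $\mathbb C^{Q_0}$ and universal algebras of contractions $y_a$. These factors have the LLP, the latter because contractions lift from quotients. Free products preserve the LLP [Pi]. ∎

For $B=F$ or $B=A_r$ we also use representations *over* $B$. Here the Hilbert spaces are replaced by finite direct sums of the right Hilbert modules $e_jB$. The tautological representation $x$ acts on $B=\bigoplus e_iB$ by left multiplication.

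### 1.3. Gluing of representations

Let $x$ act on $H$, and let $\sigma$ act on a finite-dimensional space $K$. Consider the spaces
$$V_0=\bigoplus_i\operatorname{Hom}(K_i,H_i),\quad V=\bigoplus_a\operatorname{Hom}(K_{ta},H_{ha}),\quad V'=\bigoplus_a\operatorname{Hom}(K_{ha},H_{ta})$$
with the Hilbert–Schmidt inner products. Define $\partial:V_0\to V$ and $\partial':V_0\to V'$ by
$$\partial T=(x_aT-T\sigma_a)_a,\qquad \partial'T=(x_a^*T-T\sigma_a^*)_a .$$
Then $\partial^*\beta=\sum_a(x_a^*\beta_a-\beta_a\sigma_a^*)$, and expanding both sides gives
$$\partial^*\partial T-\partial'^*\partial'T=\varepsilon(x)T-T\varepsilon(\sigma).\tag{1.1}$$
We abbreviate $\sum_a\beta_a\beta_a^*$ to $\beta\beta^*$, and similarly for other products. For $\beta\in V$ and $\beta'\in V'$ we have
$$\varepsilon\begin{pmatrix}x&\beta\\ \beta'^*&\sigma\end{pmatrix}=\begin{pmatrix}\varepsilon(x)-\beta\beta^*+\beta'\beta'^*&w\\ w^*&\varepsilon(\sigma)+\beta^*\beta-\beta'^*\beta'\end{pmatrix},\tag{1.2}$$
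where $w=\partial^*\beta-\partial'^*\beta'$. For a variation $\xi$ of $x$ on the same space,
$$\varepsilon(x+\xi)=\varepsilon(x)+D_x\xi+\mu(\xi),\qquad D_x\xi=2\operatorname{Re}\sum_a[x_a^*,\xi_a].\tag{1.3}$$
Passing from $(Q,\theta,x,\sigma)$ to $(Q^{op},-\theta,x^*,\sigma^*)$ exchanges $\partial$ and $\partial'$, changes the sign of the defect and transposes the Euler form. We refer to this as *duality*.

These formulas also hold for the tautological representation over $B=A_r$. Then $V_0,V,V'$ are finite sums of modules $e_iB$. A tracial state $\tau$ on $B$ induces traces $\operatorname{Tr}_\tau$ on their endomorphism algebras, and it has a dimension vector $d_\tau=(\tau(e_i))_i$. If $\sigma$ has dimension $s$, then for every continuous function $f$
$$\operatorname{Tr}_\tau f(\partial^*\partial)-\operatorname{Tr}_\tau f(\partial\partial^*)=f(0)\langle s,d_\tau\rangle .\tag{1.4}$$
Indeed, this is clear for monomials.

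## 2. Approximate unitarization

### 2.1. Imaginary and abundant weights

**Definition 3.** A weight is *imaginary* if it is a positive rational multiple of $-\langle-,b\rangle$ for an imaginary Schur root $b$. A rational weight $\theta$ is *abundant* if there is a non-empty relatively open cone $\mathcal C\subset\theta^\perp\cap\mathbb R_{>0}^{Q_0}$ all of whose integral points are $\theta$-stable.

By (S4), the integral points $s\in\mathcal C$ satisfy $\langle s,s\rangle<0$.

**Lemma 4.**

1. *If $\theta$ is imaginary, the dimension vectors of finite-dimensional solutions span $\theta^\perp$.*
2. *Every abundant weight is imaginary, and its root satisfies $\langle b,b\rangle<0$.*

*Proof.* Let $P(i)$ be the indecomposable projective representation at $i$.

(1) The vector $s=b+b^-+\sum_{b_i=0}\underline{\dim}P(i)$ has positive coordinates, and $\langle s,-\rangle$ agrees with $\theta_b$ on the support of $b$. By (S3), $b$ is stable for $\langle s',-\rangle$ whenever $s'\in\theta^\perp$ is close to the ray of $s$. By (S2) all integral $s'$ of this kind are $\theta$-semistable. By King's theorem they are dimension vectors of solutions.

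(2) Clearly $\theta\neq0$. After scaling, $\theta=-\langle-,b\rangle$ with $b$ integral, and $b_i=-\theta(P(i))$. There is a non-zero map from $P(i)$ to a sincere stable representation. Its image has $\theta\le0$, and its kernel is a sum of projectives at vertices strictly after $i$. Induction from the sinks gives $\theta(P(i))\le0$, so $b\ge0$.

By (S2), general representations of dimensions $s\in\mathcal C$ and $b$ have $\operatorname{Hom}=\operatorname{Ext}=0$. Apply this to finitely many $s$ spanning $\theta^\perp$. It follows that all summands of a general representation of dimension $b$ have dimension proportional to $b$. By (S4) we may assume that $b$ is a Schur root.

Suppose that $\langle b,b\rangle=1$, and let $Y$ be the exceptional representation of dimension $b$. Every subrepresentation $0\neq U\subset Y$ has $\operatorname{Ext}(U,Y)=0$, hence $\theta(U)<0$. So a semistable $X$ has $\operatorname{Hom}(X,Y)=0$, and then also $\operatorname{Ext}(X,Y)=0$. Conversely, these two conditions imply semistability. Thus the stable representations are the simple objects of ${}^\perp Y$. This is the category of representations of a quiver without oriented cycles [GL], so there are only finitely many of them, a contradiction.

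Suppose that $\langle b,b\rangle=0$. For integral $s\in\mathcal C$ and large $k$ we have $ks-b\in\mathcal C$, hence $\operatorname{ext}(ks-b,b)=0$. By (S1) we get $ks-b\hookrightarrow ks$, which contradicts the stability of $ks$. ∎

**Lemma 5.**

1. *Let $\theta$ be imaginary. There is a finite-dimensional solution, of dimension $s$ say, such that for all $r>0$ and all tracial states $\tau$ on $A_r$ we have $\langle s,d_\tau\rangle<0$ if $\tau(\varepsilon(x))=r$, and $\langle d_\tau,s\rangle<0$ if $\tau(\varepsilon(x))=-r$.*
2. *Let $\theta$ be abundant and let $s\in\mathcal C$ be integral. Then $\langle s,d_\tau\rangle<0$ and $\langle d_\tau,s\rangle<0$ for all tracial states $\tau$ on $A$.*

*Proof.* We prove the inequalities for $\langle s,d_\tau\rangle$. The others follow by duality, with $b^-$ in place of $b$. Let $x$ act on the GNS space $H$ of $\tau$, and let $\sigma$ be a solution of dimension $s'$. If $\partial$ is injective, then (1.4), with $f$ decreasing to the indicator function of $\{0\}$, gives $\langle s',d_\tau\rangle\le0$.

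(1) Here $\varepsilon(x)=r$ on $H$, so $\partial$ is injective for every $\sigma$ by (1.1). Take the direct sum of solutions whose dimension vectors span $\theta^\perp$, and let $s$ be its dimension. If $\langle s,d_\tau\rangle=0$, then $\langle-,d_\tau\rangle$ vanishes on $\theta^\perp$. So $d_\tau$ is a positive multiple of $b$, and $\theta(d_\tau)\ge0$. But $\tau(\mu(x))=0$ gives $\theta(d_\tau)=-r$.

(2) By (1.1), $\ker\partial$ consists of intertwiners of the \*-representations $\sigma$ and $x$. For integral $s'\in\mathcal C$ there are uncountably many inequivalent irreducible $\sigma$, while $H$ is separable. So $\partial$ is injective for some $\sigma$, and $\langle-,d_\tau\rangle\le0$ on $\mathcal C$. If $\langle s,d_\tau\rangle=0$, then $d_\tau$ is again a positive multiple of $b$. This contradicts $\theta(d_\tau)=0$ and $\langle b,b\rangle<0$. ∎

### 2.2. Reduction of the defect

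The next statement is the main step. Its model is the Morse theory of $\|\mu\|^2$, in which extension classes give the directions of descent [AB]. The separation argument is a variant of the duality between traces and commutators in [CP].

**Proposition 6.** *Let $\theta$ be imaginary and $\rho>0$. Let $R$ be so large that $A_\rho$ is a quotient of $F$. Then there are finitely many finite-dimensional solutions $\sigma_j$ on spaces $K_j$, and a representation $y$ over $F$ on*
$$W=F\oplus\bigoplus_jK_j\otimes e_{i_j}F,$$
*such that $\|\varepsilon(y)\|\le2\rho$ and the image of $y$ over $A_\rho$ is $x\oplus\bigoplus_j\sigma_j\otimes1$.*

Here the grading of $K_j\otimes e_{i_j}F$ comes from $K_j$.

*Proof.* For $r,r'\ge\rho$ write $r\rightsquigarrow r'$ if there is a representation of this form over $A_r$, instead of $F$, with $\|\varepsilon(y)\|\le r'$. The relation persists when $r$ decreases or $r'$ increases.

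It is also transitive. Let $y$ on $W$ and $y'$ on $W'$ realize $r\rightsquigarrow r'$ and $r'\rightsquigarrow r''$. Then $y$ defines a homomorphism $A_{r'}\to\operatorname{End}(W)$, and we take $y'\otimes1$ on $W'\otimes_{A_{r'}}W$. This module has the required form. Over $A_\rho$ the defect of $y$ has norm at most $\rho$, so there $y'\otimes1$ is the direct sum of $y$ and summands $\sigma'_j\otimes1$.

We will show that for every $r>\rho$ there are $r'<r<r''$ with $r''\rightsquigarrow r'$. By transitivity, $\inf\{r': r_1\rightsquigarrow r'\}=\rho$ then holds for every $r_1\geq\rho$. Since $F$ is a quotient of $A_{r_1}$ for large $r_1$, the proposition follows.

Put $B=A_r$, $\varepsilon=\varepsilon(x)$ and $J=\ker(B\to A_\rho)$.

*The extension classes.* Take $\sigma$ on $K$ as in Lemma 5(1). Write $V=\bigoplus_ke_{i_k}B$, with standard generators $z_k$. An element $z=ze_i$ of $V$ is the same as a tuple of module maps $K_{ta}\otimes e_iB\to e_{ha}B$. Let $f$ be a real continuous function with $f(0)=1$ which vanishes on $[r/2,\infty)$. The elements $f(\partial\partial^*)z_k$ together form a tuple $\beta_0$ of maps from $\bigoplus_kK\otimes e_{i_k}B$ to $B$. For every tracial state,
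$$\tau(\beta_0\beta_0^*)=\operatorname{Tr}_\tau f(\partial\partial^*)^2,\qquad \tau\big((\partial^*\beta_0)(\partial^*\beta_0)^*\big)=\operatorname{Tr}_\tau\big(\partial\partial^*f(\partial\partial^*)^2\big).$$
Define $\beta_0'$ in the same way from $\partial'$. Extend both by zero to the direct sum of their domains, on which $\sigma\otimes1$ acts.

Choose a continuous $g:[-r,r]\to[0,1]$ with $g=0$ on $[-r,\rho]$ and $g(r)=1$. Then $g_\pm=g(\pm\varepsilon)$ lie in $J$. Put $\beta=g_+\beta_0$ and $\beta'=g_-\beta_0'$. With $w$ as in (1.2), let
$$h_\pm=-\beta\beta^*+\beta'\beta'^*\pm\tfrac2r\,ww^*\in B .$$
If a tracial state has $\tau(\varepsilon)=r$, then $g_+=1$ and $g_-=0$ in its GNS representation. The function $f_1(u)=(1-2u/r)f(u)^2$ is non-negative and $f_1(0)=1$. So (1.4) and Lemma 5 give
$$\tau(h_+)=-\operatorname{Tr}_\tau f_1(\partial\partial^*)\le\langle s,d_\tau\rangle<0 .\tag{2.1}$$
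Dually, $\tau(h_-)>0$ if $\tau(\varepsilon)=-r$.

*From traces to states.* Let $\mathcal X$ be the compact convex set of pairs $(\varphi_+,\varphi_-)$ of positive functionals on $B$ with $\varphi_\pm(\varepsilon)=\pm r\varphi_\pm(1)$ and $\varphi_+(1)+\varphi_-(1)=1$. We claim that there are $\xi_a\in e_{ha}Je_{ta}$ such that
$$\varphi_+(h_++D_x\xi)-\varphi_-(h_-+D_x\xi)<0\quad\text{on }\mathcal X.\tag{2.2}$$
Otherwise the Hahn–Banach theorem separates these affine functions from the strictly negative functions by a probability measure on $\mathcal X$. At its barycentre $(\varphi_+,\varphi_-)$, the left side of (2.2) is non-negative for all $\xi$. All elements involved are graded, so we may compose $\varphi_\pm$ with $z\mapsto\sum e_ize_i$.

The functional $\psi=\varphi_+-\varphi_-$ then vanishes on all $D_x\xi$. By (1.3) it vanishes on $[x_a^*,J]$, and hence on $[x_a,J]$. It also vanishes on $[e_i,J]$. Therefore $\psi([B,J])=0$, and $\psi|_J$ is invariant under conjugation by the unitaries of $B$.

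We have $\varphi_\pm(g_\pm)=\varphi_\pm(1)$ and $\psi(g_+-g_-)=1$. So $\varphi_+|_J-\varphi_-|_J$ is the Jordan decomposition of $\psi|_J$, and $\varphi_\pm$ is the unique positive extension of $\varphi_\pm|_J$ with the same norm. By these two uniqueness statements, $\varphi_+$ and $\varphi_-$ are invariant under conjugation, i.e. tracial. For $\xi=0$ this contradicts (2.1) and its dual. Thus (2.2) holds.

*The perturbation.* There is $c>0$ such that for all small $t>0$
$$\varepsilon+t(h_++D_x\xi)\le r-ct,\qquad \varepsilon+t(h_-+D_x\xi)\ge-r+ct .$$
Indeed, if the first inequality failed along a sequence $c,t\to0$, a limit of states would give $\varphi$ with $\varphi(\varepsilon)=r$ and $\varphi(h_++D_x\xi)\ge0$, contrary to (2.2). The second is analogous. Put
$$y=\begin{pmatrix}x+t\xi&\sqrt t\,\beta\\ \sqrt t\,\beta'^*&\sigma\otimes1\end{pmatrix}.$$
We have
$$\pm\begin{pmatrix}0&\sqrt t\,w\\ \sqrt t\,w^*&0\end{pmatrix}\le\begin{pmatrix}\frac{2t}{r}ww^*&0\\0&\frac r2\end{pmatrix}.$$
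Together with (1.2) and (1.3) this gives $\|\varepsilon(y)\|\le r-ct+O(t^{3/2})$. Fix $t$ and $r'\geq\rho$ with $\|\varepsilon(y)\|<r'<r$.

The entries of $\xi,\beta,\beta'$ lie in $J$. Lift them to the kernel of $A_{r+1}\to A_\rho$. Since $A_r$ is the inductive limit of the $A_{r''}$, the lifted representation has defect of norm less than $r'$ over $A_{r''}$ for some $r''>r$. Hence $r''\rightsquigarrow r'$. ∎

## 3. Exact unitarization

In this section $\theta$ is abundant and all representations are finite-dimensional. The letter $C$ and the symbol $O$ refer to constants depending only on $Q$ and $\theta$. The trace norm and the Hilbert–Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$, and they are not normalized.

The idea of creating a spectral gap by a random perturbation comes from work on the Paulsen problem [KLLR, KLR]. The use of property (T) to obtain expanding matrices follows [LZ].

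### 3.1. A criterion for being close to a solution

For a graded self-adjoint operator $\Lambda$ put $N_y(\Lambda)=\sum_a\|[y_a,\Lambda]\|_1$. We call $y$ an *$L$-expander* if
$$\min_{c\in\mathbb R}\|\Lambda-c\|_1\le L\,N_y(\Lambda)$$
for all such $\Lambda$. The minimum is attained at any median of the eigenvalues. An expander is irreducible.

**Lemma 7.** *Let $y$ be an $L$-expander with $\theta(\underline{\dim}\,y)=0$ and $\|\varepsilon(y)\|\le\eta\le(4|Q_1|L^2)^{-1}$. Then every traceless graded self-adjoint $h$ equals $D_y\zeta$ for some $\zeta$ with $\|\zeta\|\le L\|h\|/2$. Moreover, there is a solution within distance $L\eta$ of $y$ which is a $2L$-expander.*

*Proof.* The maximum of $\operatorname{tr}(\Lambda D_y\zeta)=2\operatorname{Re}\sum_a\operatorname{tr}(\zeta_a^*[y_a,\Lambda])$ over $\|\zeta\|\le1$ is $2N_y(\Lambda)$. Since $\operatorname{tr}(\Lambda h)\le L\|h\|N_y(\Lambda)$, the first claim follows by separation.

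All defects on the given space are traceless. Put $\xi_0=0$ and $\xi_{k+1}=\xi_k+\zeta_k$, where $\zeta_k$ is chosen as above with $D_y\zeta_k=-\varepsilon(y+\xi_k)$. By (1.3), $\varepsilon(y+\xi_{k+1})=\mu(\xi_{k+1})-\mu(\xi_k)$. Inductively we get $\|\xi_{k+1}\|\le L\eta$ and
$$\|\varepsilon(y+\xi_{k+1})\|\le4|Q_1|L\eta\,\|\zeta_k\|\le\tfrac12\|\varepsilon(y+\xi_k)\| .$$
So $y+\xi_k$ converges to a solution $y'$. Finally, $N_y(\Lambda)\le N_{y'}(\Lambda)+2|Q_1|L\eta\min_c\|\Lambda-c\|_1$, so $y'$ is a $2L$-expander. ∎

We will use Kosaki's inequality $\||S|-|T|\|_1^2\le2\|S+T\|_1\|S-T\|_1$ from [Ko]. For representations $y$ of norm $O(1)$ it gives
$$N_y(|\Lambda|)^2\le C\|\Lambda\|_1N_y(\Lambda).\tag{3.1}$$
To see this, let $h$ be the real or imaginary part of $y_a$, scaled by a constant so that $\|h\|\le1/2$, and put $u=e^{ih}$. The power series of $\exp$ and $\log$ show that commutators with $h$ and with $u$ have comparable trace norms. Now take $S=\Lambda$ and $T=u\Lambda u^*$.

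### 3.2. Expanding solutions

**Lemma 8.** *There are an integral $s\in\mathcal C$ and a constant $L_0$ such that, for infinitely many $m$, some solution of dimension $ms$ is an $L_0$-expander.*

*Proof.* The group $SL_3(\mathbb Z)$ has property (T) and irreducible unitary representations of unbounded finite dimensions $m$. The images $u_1,\dots,u_k$ of fixed generators therefore satisfy
$$\|T-m^{-1}\operatorname{tr}T\|_2\le C\max_j\|[u_j,T]\|_2\qquad(T\in M_m).$$
Let $\lambda\in M_m$ be self-adjoint with median $0$ and $\|\lambda\|_1=1$. Its positive and negative parts $\lambda_\pm$ have rank at most $m/2$. Taking $T=\lambda_\pm^{1/2}$ and using the inequalities of Powers–Størmer and Kosaki, we get
$$\|\lambda_\pm\|_1\le C\max_j\|[u_j,\lambda_\pm]\|_1\le C\max_j\|[u_j,\lambda]\|_1^{1/2}.$$
By homogeneity, every self-adjoint $\lambda$ satisfies
$$\min_c\|\lambda-c\|_1\le C\max_j\|[u_j,\lambda]\|_1 .\tag{3.2}$$

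Choose $s\in\mathcal C$ with $1-\langle s,s\rangle\ge k$, and an irreducible solution $z$ of dimension $s$. For the pair $(z,z)$ the kernel of $\partial$ consists of the scalars. So $\partial^*$ maps onto the traceless graded operators, and $\ker\partial^*$ contains orthonormal vectors $v_1,\dots,v_k$.

Put $v=\sum_j v_j\otimes u_j$. Then $D_{z\otimes1}v=0$, and the partial trace of $\mu(v)$ over the first factor is $\sum_j(u_j^*u_j-u_ju_j^*)=0$. A fixed linear map on the first factor, tensored with the identity of $M_m$, is bounded uniformly in $m$, both in the operator norm and in the trace norm. Hence $\mu(v)=-D_{z\otimes1}\xi$ with $\|\xi\|\le C$. For small $\delta>0$ the representation
$$y=z\otimes1+\delta v+\delta^2\xi$$
has defect $O(\delta^3)$.

Let $\|\Lambda\|_1=\min_c\|\Lambda-c\|_1=1$. Write $\Lambda=1\otimes\lambda+\Lambda'$, where $\Lambda'$ has partial trace zero. Then
$$\|\Lambda'\|_1\le CN_{z\otimes1}(\Lambda)\le C(N_y(\Lambda)+\delta),$$
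and
$$[y,\Lambda]=[z\otimes1,\Lambda]+\delta\sum_jv_j\otimes[u_j,\lambda]+\delta[v,\Lambda']+\delta^2[\xi,\Lambda].$$
Pairing the first factor with $v_j$ annihilates the first term. This gives $\delta\|[u_j,\lambda]\|_1\le C(N_y(\Lambda)+\delta^2)$. By (3.2) we get $1\le C(N_y(\Lambda)/\delta+\delta)$. So $y$ is a $(C/\delta)$-expander for small $\delta$, and Lemma 7 applies for a fixed $\delta$ independent of $m$. ∎

### 3.3. Gluing with an expander

Let $\sigma$ on $K$ be one of the solutions of Lemma 8, of dimension $ms$. Let $x$ be a representation on $H$ with $\dim K\ge2\dim H$ and $\|\varepsilon(x)\|\le\eta_0$, where $\eta_0>0$ is a sufficiently small constant.

**Lemma 9.** *The operators $\partial^*\partial$ and $\partial'^*\partial'$ are bounded below by a positive constant. Moreover, for $T\in V_0$,*
$$\|T\|_1\le C\,N_{x\oplus\sigma}\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.$$

*Proof.* The operators $T^*T$ and $|T|$ on $K$ have median $0$. Since $[\sigma_a,T^*T]=T^*(\partial T)_a-(\partial'T)_a^*T$, we obtain
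$$\|T\|_2^2\le L_0N_\sigma(T^*T)\le C\|T\|_2(\|\partial T\|_2+\|\partial'T\|_2).$$
By (1.1), $\|\partial T\|_2^2$ and $\|\partial'T\|_2^2$ differ by at most $\eta_0\|T\|_2^2$. This proves the first claim. The absolute value of the displayed matrix is $|T^*|\oplus|T|$. So the second claim follows from $\|T\|_1\le L_0N_\sigma(|T|)$ and (3.1). ∎

Let $P$ be the orthogonal projection of $V$ onto $\ker\partial^*$. Graded operators $\lambda$ on $H$ act on $V_0$ and $V$ by left multiplication. For $Z\in\operatorname{End}(V)$ define a graded operator $E(Z)$ on $H$ by
$$\operatorname{tr}(\lambda E(Z))=m^{-1}\operatorname{Tr}_V(\lambda Z).$$
The map $E$ is a multiple of a partial trace. It is completely positive and has norm at most $C$. Define $P'$ and $E'$ in the same way for $V'$.

**Lemma 10.** *There is a constant $\kappa>0$ such that the following holds if $\eta_0$ is small enough. Let $\lambda$ be graded and self-adjoint with $\|\lambda\|_1=1$ and $N_x(\lambda)\le\eta_0$. Let $p_\pm$ be the support projections of $\lambda_\pm$. Then*
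$$\pm\operatorname{tr}\big(\lambda E(Pp_\pm P)\big)\ge\kappa\big(\|\lambda_\pm\|_1-\tfrac14\big),$$
*and the same holds for $E'$ and $P'$.*

*Proof.* By Lemma 5(2) and compactness, there is $\kappa>0$ such that $\langle s,d_\tau\rangle\le-\kappa$ and $\langle d_\tau,s\rangle\le-\kappa$ for all tracial states on $A$. By symmetry it suffices to treat $P$ and the upper sign. Suppose that the inequality fails along a sequence of data with $\|\varepsilon(x)\|\to0$ and $N_x(\lambda)\to0$. By (3.1) also $N_x(\lambda_+)\to0$.

On $V_0$ and $V$ the operators $\lambda,\lambda_+$ have trace norm $O(m)$, and their commutators with $\partial$ and $\partial^*$ have trace norm $o(1)\,m$. By Lemma 9 there are polynomials $f$ with $f(0)=1$, independent of the data, for which $\|f(\partial\partial^*)-P\|$ and $\|f(\partial^*\partial)\|$ are arbitrarily small. Hence $\|[\lambda,P]\|_1=o(1)\,m$. For each such $f$, cyclicity of the trace gives
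$$m^{-1}\operatorname{Tr}_V(\lambda_+f(\partial\partial^*))-m^{-1}\operatorname{Tr}_{V_0}(\lambda_+f(\partial^*\partial))=-\langle s,d\rangle+o(1),$$
where $d_i=\operatorname{tr}(\lambda_+e_i)$. Therefore
$$\operatorname{tr}(\lambda E(Pp_+P))=m^{-1}\operatorname{Tr}_V(\lambda_+P)+o(1)=-\langle s,d\rangle+o(1).$$
Along a subsequence, the functionals $p\mapsto\operatorname{tr}(\lambda_+p(x))$ on $A_1$ converge to a positive trace which vanishes on the square of the defect. This is a trace on $A$. Thus $\lim(-\langle s,d\rangle)\ge\kappa\lim\|\lambda_+\|_1$, a contradiction. ∎

**Proposition 11.** *There is a constant $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $x$ satisfy $\theta(\underline{\dim}\,x)=0$ and $\|\varepsilon(x)\|\le\delta^2$. Then there are a solution $\sigma$ and an irreducible solution within distance $C\delta$ of $x\oplus\sigma$.*

*Proof.* We take $\sigma$ from Lemma 8, with $m$ large depending on $x$ and $\delta$.

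*Balancing the defect.* Consider the compact convex set of graded self-adjoint operators
$$E'(P'Z'P')-E(PZP)+D_x\xi,\qquad 0\le Z,Z'\le1,\quad\|\xi\|\le1 .$$
Let $\|\lambda\|_1=1$. If $N_x(\lambda)>\eta_0$, the maximum of $\operatorname{tr}(\lambda\,\cdot)$ on this set is at least $2\eta_0$. Otherwise it is at least $\kappa/2$, by Lemma 10 with $Z'=p_+$ and $Z=p_-$. So the set contains an operator norm ball of constant radius around $0$. Hence there are $Z,Z'\ge0$ and $\xi$, all of norm at most $C$, such that
$$\delta^{-2}\varepsilon(x)-E(P+PZP)+E'(P'Z'P')+D_x\xi=0 .\tag{3.3}$$

*The extension classes.* Let $G_0,G_1\in V$ and $G_2\in V'$ be independent centred complex Gaussian vectors with covariance $m^{-1}$ times the identity. For graded operators $u$ on $H$ put
$$\beta=PG_0+PZ^{1/2}G_1,\qquad\beta'=P'Z'^{1/2}G_2,\qquad\beta_u=PuPG_0 .$$
The operators $\beta\beta^*$, $\beta'\beta'^*$, $\beta\beta_u^*$ and $\beta_u\beta_u^*$ have expectations
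$$E(P+PZP),\qquad E'(P'Z'P'),\qquad E(Pu^*P),\qquad E(PuPu^*P).$$
They act on the fixed space $H$, and the variances of their entries tend to $0$ like $1/m$. Expanding $u$ in a fixed basis, we see that for large $m$ there is an outcome for which all four are within $\delta$ of their expectations, simultaneously for all $\|u\|\le1$. Fix such an outcome. Then $\beta,\beta'$ and all these $\beta_u$ have norm at most $C$.

For large $m$ the normalized trace of $\beta^*\beta-\beta'^*\beta'$ on $K$ has absolute value at most $\delta$. By Lemma 7 there is $\zeta$ with $\|\zeta\|\le C$ and $\|\beta^*\beta-\beta'^*\beta'+D_\sigma\zeta\|\le\delta$. Put
$$y=\begin{pmatrix}x+\delta^2\xi&\delta\beta\\ \delta\beta'^*&\sigma+\delta^2\zeta\end{pmatrix}.$$
Since $\partial^*\beta=0$ and $\partial'^*\beta'=0$, formulas (1.2), (1.3) and (3.3) give $\|\varepsilon(y)\|\le C\delta^3$.

*Expansion.* By Lemma 7 it remains to show that $y$ is a $(C/\delta)$-expander. Let
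$$\Lambda=\begin{pmatrix}\lambda&T\\T^*&\nu\end{pmatrix}$$
be graded, self-adjoint and not scalar. Subtract a scalar and rescale, so that $\nu$ has median $0$ and $\|\Lambda\|_1=1$. We must show $N_y(\Lambda)\ge\delta/C$, and we may assume $N_y(\Lambda)\le\delta$.

Then $N_{x\oplus\sigma}(\Lambda)\le C\delta$. Lemmas 8 and 9 give $\|\nu\|_1\le C\delta$ and $\|T\|_1\le C\delta$. Hence $\|\lambda\|_1\ge1/2$ and $N_x(\lambda)\le C\delta$. The upper right block of $[y,\Lambda]$ shows that
$$\sum_a\|(\partial T)_a-\delta\lambda\beta_a\|_1\le N_y(\Lambda)+C\delta^2 .$$
Pair $\partial T-\delta\lambda\beta$ with $\beta_u$, where $u=p_+-p_-$ is the sign of $\lambda$. The term $\partial T$ drops out because $\beta_u\in\ker\partial^*$. So
$$\delta\,|\operatorname{tr}(\lambda\beta\beta_u^*)|\le C(N_y(\Lambda)+\delta^2).$$
On the other hand, Lemma 10 applied to $\lambda/\|\lambda\|_1$ gives
$$|\operatorname{tr}(\lambda\beta\beta_u^*)|\ge\operatorname{tr}(\lambda E(PuP))-\delta\ge\kappa/4-\delta .$$
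For small $\delta_0$ this proves $N_y(\Lambda)\ge\delta/C$. ∎

## 4. Some examples of abundant weights

The following uniform version of stability in the fundamental region is close to Reineke's construction of expander representations [Re].

**Proposition 12.** *Let $Q$ be connected.*

1. *Let $\gamma\in\mathbb R_{>0}^{Q_0}$ satisfy $(\gamma,\gamma)<0$ and $(\gamma,i)\le0$ for all $i$. Suppose that $\theta_\gamma$ is strictly positive, or strictly negative, on the possibly empty set $I=\{i:(\gamma,i)=0\}$. Then all rational weights in a neighbourhood of $\theta_\gamma$ are abundant.*
2. *If $b\in\mathbb Q_{>0}^{Q_0}$ and $(b,i)<0$ for all $i$, then $-\langle-,b\rangle$ is abundant.*

*Proof.* (1) We show that an integral vector $s$ is $\vartheta$-stable whenever $\vartheta(s)=0$, the ray of $s$ is close to that of $\gamma$, and $\vartheta$ is close to $\theta_\gamma$. This suffices, because $\theta_\gamma\ne0$ and $\theta_\gamma(\gamma)=0$.

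Suppose not. By (S1) there are $\vartheta_k\to\theta_\gamma$ and non-zero vectors $u_k,v_k\ge0$ with
$$u_k\to u,\quad v_k\to v,\quad u+v=\gamma,\quad\langle u_k,v_k\rangle\ge0,\quad\vartheta_k(u_k)=-\vartheta_k(v_k)\ge0 .$$
If $u,v\ne0$, then $(u,v)=\theta_\gamma(u)+2\langle u,v\rangle\ge0$. With $w_i=u_i/\gamma_i$ we have Kac's identity [Ka]
$$(u,v)=\sum_iw_i(1-w_i)\gamma_i\,(\gamma,i)-\sum_a\gamma_{ta}\gamma_{ha}(w_{ta}-w_{ha})^2 .$$
It forces $w$ to be constant and equal to $0$ or $1$, a contradiction.

If $u=0$, let $\bar u$ be a limit point of $u_k/\|u_k\|$. Then $\theta_\gamma(\bar u)\ge0$ and $\langle\bar u,\gamma\rangle\ge0$, while
$$\theta_\gamma(\bar u)+2\langle\bar u,\gamma\rangle=(\bar u,\gamma)\le0 .$$
So $\bar u$ is supported on $I$ and $\theta_\gamma(\bar u)=0$, contrary to the assumption. The case $v=0$ is dual.

(2) We may assume that $b$ is integral. It is then an imaginary root. The vector $s_0=b+b^-$ is positive and satisfies $\langle s_0,b\rangle=0$ and $\langle s_0,s_0\rangle=2\langle b,b\rangle+(b,b^-)<0$.

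Let $s$ be integral and close to the ray of $s_0$, with $\langle s,b\rangle=0$. By the proof of (1), every integral $b'$ close to the ray of $b$ with $\langle s,b'\rangle=0$ is stable for $\langle s,-\rangle$. By (S2), every $t\hookrightarrow s$ satisfies $\langle t,b'\rangle\ge0$ for all these $b'$. Hence $\langle t,b\rangle>0$ unless $t=cs$. The case $0<c<1$ is excluded by (S1), since $\langle s,s\rangle<0$. So $s$ is stable. ∎

Vectors as in (2) exist for every connected wild quiver [Ka].

**Corollary 13.**

1. *Let $\mathcal N$ be a disjoint union of $k$ chains. A rational weight $\chi$ is abundant if it increases strictly along each chain and*
$$\sum_{q\ \mathrm{maximal}}\chi_q<(k-2)\chi_0,\qquad 0<\chi_0-\sum_{q\in L}\chi_q<\chi_{\min L}\quad\text{for each of the chains }L .$$
*These conditions define a non-empty open cone whenever $\mathcal N$ is wild.*
2. *Let $n\ge5$ and $\alpha_n^\pm=\frac12\big(n\pm\sqrt{n^2-4n}\big)$. The weight of $\mathcal P_{n,\alpha}$ is abundant for every rational $\alpha\in(\alpha_n^-,\alpha_n^+)$.*

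*Proof.* (1) The weight of Lemma 1 is $-\langle-,b\rangle$ with $b_0=\chi_0$ and $b_q=\chi_0-\sum_{q'\succeq q}\chi_{q'}$. The stated inequalities are those of Proposition 12(2).

(2) For $\gamma=(1;\alpha/n,\dots,\alpha/n)$ we have $\theta_\gamma=(-\alpha;1,\dots,1)$. The number $(\gamma,i)$ equals $2-\alpha$ at the sink and $2\alpha/n-1$ at the sources. So Proposition 12(1) applies for $2\le\alpha\le n/2$.

The two Coxeter functors of [KRS] are equivalences between categories of \*-representations. They act on parameters and dimension vectors by
$$\alpha\mapsto n-\alpha,\quad(d_0;d_i)\mapsto(d_0;d_0-d_i),$$
$$\alpha\mapsto\frac{\alpha}{\alpha-1},\quad(d_0;d_i)\mapsto\Big(\sum_{i\geq 1}d_i-d_0;\,d_i\Big).$$
Hence they preserve abundance. They induce reflections of $(\alpha_n^-,\alpha_n^+)$ with fixed points $n/2$ and $2$, and their composite has no fixed point in this interval. So every orbit meets $[2,n/2]$. ∎

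## 5. The structure of $A(Q,\theta)$ and $C^*(\mathcal N,\chi)$

Let $y$ and $W$ be as in Proposition 6. Evaluating at a finite-dimensional representation $z$ of $F$ gives a finite-dimensional representation $y(z)$ of $Q$ with
$$\|\varepsilon(y(z))\|\le2\rho,\qquad\theta(\underline{\dim}\,y(z))=\theta(\underline{\dim}\,z).\tag{5.1}$$
The algebra $\operatorname{End}_F(W)$ is a corner of a matrix algebra over $F$. By Lemma 2 it has the LLP, and these evaluations separate its points.

**Theorem 14.** *Let $\theta$ be abundant. Then $A(Q,\theta)$ is residually finite-dimensional and has the local lifting property. Every solution on a Hilbert space $H$ is a \*-strong limit of solutions on finite-dimensional subspaces of $H$. The same holds for $C^*(\mathcal N,\chi)$ if $\mathcal N$ is primitive and $\chi$ is abundant.*

*Proof.* Let $p=\sum p_k\otimes T_k$, where the $p_k$ are \*-polynomials in the generators and $T_k\in B(\ell^2)$. Let $\|p\|_{\rm fin}$ be the supremum of the norms of $p$ at finite-dimensional solutions. Apply Proposition 6 with $2\rho\le\delta_0^2$.

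Compression to the summand $F$ of $W$, followed by $F\to A$, is a unital completely positive map which sends $p_k(y)$ to $p_k$. Such maps are contractive on maximal tensor products. Using the LLP of $\operatorname{End}_F(W)$, we obtain
$$\|p\|_{A\otimes_{\max}B(\ell^2)}\le\|p(y)\|_{\max}=\|p(y)\|_{\min}=\sup_z\|p(y(z))\| .$$

The weight $\theta$ has coordinates of both signs. Applying (5.1) to one-dimensional $z$, we find representations with defect of norm at most $2\rho$ on whose dimension vectors $\theta$ takes either sign. Since $\theta$ is rational, every $y(z)$ is therefore an orthogonal direct summand of a finite-dimensional representation $x'$ with $\|\varepsilon(x')\|\le2\rho$ and $\theta(\underline{\dim}\,x')=0$. Proposition 11 gives
$$\|p(y(z))\|\le\|p\|_{\rm fin}+C_p\sqrt\rho ,$$
with $C_p$ independent of $z$ and $\rho$. Letting $\rho\to0$, we get
$$\|p\|_{A\otimes_{\max}B(\ell^2)}\le\|p\|_{\rm fin}\le\|p\|_{A\otimes_{\min}B(\ell^2)} .$$
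So $A$ is RFD and has the LLP. By [EL], every representation of an RFD algebra is a pointwise \*-strong limit of representations with finite-dimensional essential subspace. The statement on posets follows from Lemma 1. ∎

**Theorem 15.** *Let the real weight $\theta$ be a limit of imaginary weights. Then $A(Q,\theta)$ is MF, and*
$$K_0(A(Q,\theta))=\bigoplus_{i\in Q_0}\mathbb Z\,[e_i],\qquad K_1(A(Q,\theta))=0 .$$
*For a primitive poset with such a weight, $C^*(\mathcal N,\chi)$ is MF, its group $K_0$ is free on $[1]$ and the $[p_q]$, and its group $K_1$ vanishes.*

*Proof.* Let $\eta=3\rho>0$. Choose an imaginary weight $\theta'$ with $\max_i|\theta_i-\theta'_i|\le\rho$, and apply Proposition 6 to $\theta'$. Defects and the algebras $A_\eta$ continue to refer to $\theta$. We obtain $y$ on $W$ with $\|\varepsilon(y)\|\le\eta$. Its image over $A$ is $x\oplus\bigoplus\sigma_j\otimes1$, where the $\sigma_j$ are solutions for $\theta'$.

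For every \*-polynomial $p$ it follows that
$$\|p\|_A\le\sup_z\|p(y(z))\|\le\|p\|_{A_\eta},$$
and the right side tends to $\|p\|_A$ as $\eta\to0$. Taking suitable finite direct sums of the $y(z)$ for $\eta=1/k$, we obtain an embedding of $A$ into some $\prod M_{n_k}/\bigoplus M_{n_k}$.

Let $\pi:A_\eta\to A$ be the quotient map. The homomorphism $A_\eta\to\operatorname{End}_F(W)$ given by $y$ induces
$$K_*(A_\eta)\to K_*(F)\to K_*(A).$$
By the form of $y$ over $A$, this composite is
$$c\mapsto\pi_*c+\sum_j(\sigma_j)_*(c)\,[e_{i_j}],$$
where $(\sigma_j)_*(c)$ is an integer in degree $0$ and vanishes in degree $1$. By Lemma 2, $\pi_*$ is zero on $K_1$, and it maps $K_0$ into the subgroup generated by the $[e_i]$. Since $A$ is the inductive limit of the $A_\eta$, we get that $K_1(A)=0$ and that the $[e_i]$ generate $K_0(A)$.

A relation $\sum n_i[e_i]=0$ already holds in some $K_0(A_\eta)$. Then $\sum n_id_i=0$ for the dimension vector $d$ of every finite-dimensional representation of $A_\eta$. By Lemma 4(1) the span of these vectors contains $\theta'^\perp$. By (5.1) for $\theta'$, it is not contained in $\theta'^\perp$. So all $n_i$ vanish. The statement on posets follows from Lemma 1. ∎

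**Corollary 16.** *Suppose that $\mathcal P_{n,\alpha}\ne0$.*

1. *$\mathcal P_{n,\alpha}$ is residually finite-dimensional if and only if $\alpha$ is rational. In this case it has the local lifting property.*
2. *If $n\ge4$ and $\alpha\in[\alpha_n^-,\alpha_n^+]$, then $\mathcal P_{n,\alpha}$ is MF, $K_0(\mathcal P_{n,\alpha})\cong\mathbb Z^{n+1}$ with basis $[1],[p_1],\dots,[p_n]$, and $K_1(\mathcal P_{n,\alpha})=0$.*

*Proof.* For irrational $\alpha$, taking traces shows that there are no finite-dimensional representations. By [KRS], the algebra is finite-dimensional if $n\le3$ or $\alpha\notin[\alpha_n^-,\alpha_n^+]$. The irreducible representations of $\mathcal P_{4,2}$ have dimension at most $2$ [KRS], so this algebra is RFD and nuclear. For $n\ge5$ the end points $\alpha_n^\pm$ are irrational. Thus (1) follows from Corollary 13(2) and Theorem 14.

For $n\ge5$, statement (2) follows from Corollary 13(2), Lemma 4(2) and Theorem 15. For $n=4$ the weight is imaginary, with $b=(2;1,1,1,1)$, and Theorem 15 applies again. ∎

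**Remark 1.**

* Some condition on the weight is needed in Theorem 15, since $A(Q,\theta)$ can be zero. I do not know whether Theorem 14 holds for all rational weights.
* Oriented cycles cannot be allowed in that question. Take $\theta=0$ and two vertices with two loops each, joined by one arrow $a$. Taking traces shows that $x_a=0$ in every finite-dimensional solution. In Hilbert space there is a solution with $x_a$ unitary: use two Cuntz isometries as the loops at $ha$, and their adjoints as the loops at $ta$.
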